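\documentclass[fleqn]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\lit}{\mathit{lit}}
\newcommand{\pobj}{\mathcal{P}}
\newcommand{\robj}{\mathcal{R}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\initrule}{(\mathrm{init})}
\newcommand{\resrule}{(\mathrm{res})}
\newcommand{\redrule}{(\forall\mathrm{red})}
\newcommand{\exprule}{(\forall\textup{exp-res})}
\newcommand{\qres}{Q\text{-resolution}}
\newcommand{\expres}{\forall\textup{Exp+Res}}
\newcommand{\redres}{\forall\textup{Red+Res}}
\newcommand{\redexpres}{\forall\textup{Red+}\forall\textup{Exp+Res}}

\begin{document}

\title{An Elementary Separation for the Unified Calculus of CEGAR Based QBF Solving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
CEGAR solvers for quantified Boolean formulas (QBF) refine by partial expansion or by clausal abstraction.
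Tentrup combined the two corresponding proof calculi and showed that some formulas are easy for the combination although they are exponentially hard for both components.
His argument builds on two earlier separations, one of which rests on the circuit lower bound for parity.
We give a proof that needs only the rules of the calculi.
A formula with $4n+1$ clauses has a combined refutation of size $O(n)$, and each component needs size $2^n$.
Both lower bounds come from evaluating a refutation under one explicit assignment per $n$-bit string.
\end{abstract}

\section{Introduction}

Counterexample guided abstraction refinement (CEGAR) underlies several of the most successful solvers for quantified Boolean formulas (QBFs).
Some of them expand universal variables, and their reasoning is modelled by the calculus $\expres$~\cite{JM15}.
Others pass sets of clauses between quantifier levels.
For these, Tentrup~\cite{T17} introduced the calculus $\redres$, and he extended it by an expansion rule to the unified calculus $\redexpres$.
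His central separation~\cite[Theorem~7]{T17} says that mixing the two methods within one refutation can be exponentially better than using the better of the two alone.

The original proof joins a formula of Janota and Marques-Silva~\cite{JM15} to the parity formula of Beyersdorff, Chew, and Janota~\cite{BCJ15}.
It imports an upper and a lower bound for each, and the lower bounds then have to be carried over to the joined formula.
The exponential bound for parity in turn uses strategy extraction into bounded-depth circuits and H{\aa}stad's theorem~\cite{H86}.

In this paper, we prove the theorem without these results.
The point is that no hard function is needed to defeat $\redres$.
If a unit clause $(s)$ is split into $(y \lor s)(\overline{y} \lor s)$ with $y$ at an earlier level than $s$, the calculus has to eliminate $s$ before it can put the two halves together again.
With $n$ split units, it must go through all $2^n$ choices of halves, whereas the expansion rule rejoins each pair in one step.
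A known way of guarding unit clauses by universal variables does the same to $\expres$.
Our formula consists of $n$ pairs of each kind and one clause that contradicts the $2n$ units.
We prove all three bounds directly for this formula, so no composition argument and no translation between calculi is required.

The original proof also argues that its formula is hard for unrestricted $\qres$.
This is not part of the theorem, but we show afterwards that it, too, can be had by elementary counting.

\section{Preliminaries}

\subsection{Quantified Boolean Formulas}

A QBF has the form $Q_1 X_1 \dots Q_d X_d .\, \varphi$.
The $X_k$ are disjoint sets of variables, the quantifiers $Q_k \in \set{\exists,\forall}$ alternate, and the \emph{matrix} $\varphi$ is a set of clauses over these variables.
The variables in $X_k$ and their literals have \emph{level} $k$.
When a prefix is written variable by variable, adjacent quantifiers of the same type belong to the same level.
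We treat clauses as sets of literals and write $0$ and $1$ for false and true.

\subsection{Resolution}

A resolution step derives $C \cup C'$ from $C \cup \set{v}$ and $C' \cup \set{\overline{v}}$.
A \emph{resolution refutation} is a directed acyclic graph of such steps that ends in the empty clause, and its size is its number of nodes.
An assignment that satisfies both premises of a step satisfies the conclusion.
Hence every total assignment falsifies some leaf of a refutation.

\section{Proof Calculi}

We recall the calculi from~\cite{T17} for a QBF $Q_1 X_1 \dots Q_d X_d .\, \varphi$, writing clauses of $\varphi$ in place of their indices.

\subsection{Clausal Abstraction}

A \emph{proof object} $\pobj^k$ is a set $\pobj \subseteq \varphi$ together with a level $0 \leq k \leq d$.
Its clause $\lit(\pobj^k)$ consists of all literals of level $k$ that occur in members of $\pobj$.
The calculus $\redres$ has the following rules.
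\begin{description}
  \item[$\initrule$] Derive the \emph{axiom} $\set{C}^k$, if $C \in \varphi$ has no literal of level greater than $k$.
  \item[$\resrule$] From $\pobj_1^k,\dots,\pobj_r^k$ and a resolution refutation of $\lit(\pobj_1^k) \land \dots \land \lit(\pobj_r^k)$ derive $(\pobj_1 \cup \dots \cup \pobj_r)^{k-1}$, if $Q_k = \exists$.
  \item[$\redrule$] From $\pobj^k$ derive $\pobj^{k-1}$, if $Q_k = \forall$ and $\lit(\pobj^k)$ is not a tautology.
\end{description}
A refutation is a derivation of an object of level $0$, called its \emph{root}.
Objects may be reused.
The size counts the proof objects and the inner nodes of the attached resolution refutations.

\subsection{Expansion}

Let $\beta$ be an assignment of all universal variables, and let $C$ be a clause that $\beta$ does not satisfy.
The \emph{instance} of $C$ under $\beta$ is obtained by deleting the universal literals and replacing each existential variable $v$ by a \emph{copy} $v^\gamma$, where $\gamma$ is the restriction of $\beta$ to the variables bound before $v$.
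An \emph{expansion tree} $\tree$ is a set of such assignments $\beta$, arranged as the paths of a tree with one edge per universal level.
The \emph{expansion} of the QBF by $\tree$ consists of all instances of clauses of $\varphi$ under paths of $\tree$.
A $\expres$ refutation~\cite{JM15} is a tree $\tree$ with a resolution refutation $\pi$ of this expansion.
Its size is the size of $\tree$ plus that of $\pi$.

The calculus $\redexpres$ has the rules of $\redres$ and one more.
\begin{description}
  \item[$\exprule$] Let $Q_k = \exists$ and $\pobj \subseteq \varphi$, and let $\psi$ arise from $\pobj$ by deleting all literals of level less than $k$.
  From a $\expres$ refutation of $Q_k X_k \dots Q_d X_d .\, \psi$ derive $\pobj^{k-1}$.
\end{description}
The size of the inner refutation is added to the size of the proof.

\subsection{Comparison Between the Calculi}

\begin{theorem}[Tentrup~\cite{T17}] \label{thm:main}
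  There is a family of QBFs with polynomial refutations in $\redexpres$ and only exponential refutations in $\redres$ and in $\expres$.
  More precisely, for every $n \geq 1$ there is a QBF $\Phi_n$ with $O(n)$ literal occurrences that has a refutation of size $O(n)$ in the first calculus and needs size at least $2^n$ in each of the other two.
\end{theorem}
\begin{proof}
  The formula $\Phi_n$ has the prefix
  \begin{equation*}
    \exists x_1 \forall u_1 \exists t_1 \;\dots\; \exists x_n \forall u_n \exists t_n \;\;
    \exists y_1 \dots y_n \; \forall z \; \exists s_1 \dots s_n
  \end{equation*}
  and, for $1 \leq i \leq n$, the clauses
  \begin{align*}
    A_{i,0} &= (x_i \lor u_i \lor t_i), &
    B_{i,0} &= (y_i \lor s_i), \\
    A_{i,1} &= (\overline{x}_i \lor \overline{u}_i \lor t_i), &
    B_{i,1} &= (\overline{y}_i \lor s_i),
  \end{align*}
  together with the long clause
  \begin{equation*}
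    L = (\overline{t}_1 \lor \dots \lor \overline{t}_n \lor z \lor \overline{s}_1 \lor \dots \lor \overline{s}_n).
  \end{equation*}
  The levels of $x_i, u_i, t_i$ are $2i-1$, $2i$, $2i+1$, and those of $y_i, z, s_i$ are $2n+1$, $2n+2$, $2n+3$.
  The formula is false: if $u_i = x_i$ for all $i$ and $z = 0$, then the short clauses force all $t_i$ and $s_i$ to be true, which falsifies $L$.

  \medskip\noindent
  \emph{Upper bound for $\redexpres$.}
  Let $\robj_i$ consist of $L$, all $B$-clauses, and the clauses $A_{j,0}, A_{j,1}$ with $j > i$.
  For $i = n, \dots, 1$ we derive the two objects
  \begin{equation} \label{eq:pair}
    (\robj_i \cup \set{A_{i,b}})^{2i}, \qquad b \in \set{0,1}.
  \end{equation}
  For $i = n$, apply $\exprule$ at level $2n+1$ with the single path $z \mapsto 0$.
  Up to the names of the copies, the expansion is
  \begin{equation*}
    (t_n) \land (\overline{t}_n \lor \overline{s}_1 \lor \dots \lor \overline{s}_n) \land \bigwedge_{1 \leq j \leq n} (y_j \lor s_j) \land (\overline{y}_j \lor s_j).
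  \end{equation*}
  Resolving on each $y_j$ gives the units $(s_j)$, and $n+1$ more steps give the empty clause.

  The clauses of the objects~\eqref{eq:pair} are $(u_i)$ and $(\overline{u}_i)$, so $\redrule$ moves both objects to level $2i-1$.
  If $i > 1$, their clauses there are $(\overline{t}_{i-1} \lor x_i)$ and $(\overline{t}_{i-1} \lor \overline{x}_i)$.
  For each $b$, these contradict the clause $(t_{i-1})$ of the axiom $\set{A_{i-1,b}}^{2i-1}$ in two steps, and $\resrule$ yields~\eqref{eq:pair} for $i-1$.
  If $i = 1$, the clauses are $(x_1)$ and $(\overline{x}_1)$, and $\resrule$ yields an object of level~$0$.
  The total size is $O(n)$.

  \medskip\noindent
  \emph{Lower bound for $\expres$.}
  Fix a refutation $(\tree,\pi)$ and let $\alpha \in \set{0,1}^n$.
  Give every copy of $x_i$ the value $\alpha_i$, make $t_i^\gamma$ true exactly if $\gamma(u_i) = \alpha_i$, and make all other copies true.
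  This satisfies every instance of a $B$-clause.
  It also satisfies every instance of $A_{i,b}$: such an instance comes from a path with $u_i = b$, so its $x$-literal is true if $b \neq \alpha_i$ and its $t$-literal is true if $b = \alpha_i$.
  Hence some leaf of $\pi$ is a falsified instance of $L$.
  All copies of $t_1,\dots,t_n$ in this leaf are true, so its copy of $t_n$ is annotated with $(u_1,\dots,u_n) \mapsto \alpha$.
  Thus the leaf determines $\alpha$, and $\pi$ has at least $2^n$ leaves.

  \medskip\noindent
  \emph{Lower bound for $\redres$.}
  Fix a refutation and let $\alpha \in \set{0,1}^n$.
  Let $\sigma$ give each $y_i$ the value $\alpha_i$ and make all other existential variables true.
  Call an object $\pobj^k$ \emph{open} if $\sigma$ falsifies every existential literal of level at most $k$ that occurs in a member of $\pobj$.

  The root is open, and every open conclusion of $\redrule$ or $\resrule$ has an open premise.
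  For $\redrule$ this holds because the level of the premise has no existential literals.
  For $\resrule$, take a premise whose clause $\sigma$ falsifies.
  So a path of open objects leads from the root to an axiom.
  Since all $t_i$ and $s_i$ are true, this axiom is $\set{L}^{2n+3}$.

  The object before it on the path is an open $\pobj^{2n+2}$ derived by $\resrule$.
  All premises of this step have the last level, so they are the axioms $\set{C}^{2n+3}$ with $C \in \pobj$.
  By openness, $\pobj$ contains no $A$-clause.
  The clauses of the premises therefore form an unsatisfiable subset of
  \begin{equation*}
    \set{(s_1), \dots, (s_n), (\overline{s}_1 \lor \dots \lor \overline{s}_n)},
  \end{equation*}
  which can only be the whole set.
  So for each $i$, the set $\pobj$ contains $B_{i,0}$ or $B_{i,1}$.
  By openness it does not contain $B_{i,1-\alpha_i}$, whose $y$-literal is true.
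  Thus $\pobj$ determines $\alpha$, and the refutation has at least $2^n$ objects.
  \qed
\end{proof}

The last bound counts only proof objects, so it also holds when the propositional refutations in $\resrule$ are free of charge.

\paragraph{Comparison to $\qres$.}
Theorem~\ref{thm:main} is now proved, and the remainder of this section is a supplement.
A $\qres$ refutation~\cite{KKF95} is a sequence of non-tautological clauses that ends in the empty clause.
Each is a clause of the matrix, a resolvent of earlier clauses on an existential variable, or a \emph{reduct} of an earlier clause.
A reduct is obtained by deleting a universal literal that is bound after all existential literals of the clause.
Since this calculus may resolve on the $y_i$ first, it refutes $\Phi_n$ easily.
Using the parity clauses of~\cite{BCJ15} as the inner part, as in~\cite{T17}, prevents this, and circuit lower bounds are still not needed.

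\begin{theorem} \label{thm:qres}
  There are QBFs $\Psi_n$ with $O(n)$ literal occurrences that have refutations of size $O(n)$ in $\redexpres$, but need size at least $2^n$ in $\expres$ and at least $(3/2)^n$ in $\qres$.
\end{theorem}
\begin{proof}
  Keep the prefix and the $A$-clauses of $\Phi_n$.
  Replace the $B$-clauses by the clausal forms of the constraints $s_1 = y_1$ and $s_j = s_{j-1} \oplus y_j$ for $2 \leq j \leq n$, and replace $L$ by
  \begin{equation*}
    L_0 = (\overline{t}_1 \lor \dots \lor \overline{t}_n \lor z \lor s_n), \qquad
    L_1 = (\overline{t}_1 \lor \dots \lor \overline{t}_n \lor \overline{z} \lor \overline{s}_n).
  \end{equation*}

  For the upper bound, make the same replacements in $\robj_i$.
  Only the two applications of $\exprule$ change.
  They now use both paths $z \mapsto 0$ and $z \mapsto 1$, with copies $s_j^0$ and $s_j^1$.
  The two clauses expressing $s_j^0 = s_j^1$ follow from the two copies of the $j$-th constraint and, if $j>1$, the clauses expressing $s_{j-1}^0 = s_{j-1}^1$.
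  This implication involves at most five variables.
  By the implicational completeness of resolution, we can thus derive these clauses, or subclauses of them, in $O(1)$ steps per $j$.
  For $j = n$ they contradict $(t_n)$, $(\overline{t}_n \lor s_n^0)$, and $(\overline{t}_n \lor \overline{s}_n^1)$.

  For $\expres$, use the assignment from the previous proof, but make all copies of the $y_j$ and $s_j$ false.
  A falsified leaf is then an instance of $L_0$ or $L_1$, and it determines $\alpha$ as before.

  Now fix a $\qres$ refutation.
  Let $\rho$ be one of the $3^n$ partial assignments of $y_1,\dots,y_n$, extended by making all $t_i$ true.
  Let $C_\rho$ be the first clause of the refutation that contains no $s$-variable and no literal made true by $\rho$.
  It exists because the empty clause qualifies.
  We claim that every total assignment that extends $\rho$ and satisfies the matrix satisfies all clauses up to and including $C_\rho$.
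  By induction, only reducts need to be checked.
  The premise of such a reduct has no $s$-variable and precedes $C_\rho$, so it contains a literal made true by $\rho$.
  This literal is existential and remains in the reduct, which proves the claim.

  Suppose that some $y_j$ is neither assigned by $\rho$ nor present in $C_\rho$.
  Extend $\rho$ to all variables except $y_j$ and $s_1,\dots,s_n$ so that $C_\rho$ is false.
  Choose $y_j$ with $y_1 \oplus \dots \oplus y_n \neq z$, and set $s_1,\dots,s_n$ according to their constraints.
  The result satisfies the matrix, contrary to the claim.

  Consequently, the clause $C_\rho$ leaves at most two possibilities for $\rho$ at each $y_j$.
  If $y_j$ is absent from the clause, then $\rho(y_j)$ is $0$ or $1$.
  If it is present, then $\rho$ falsifies its literal or leaves it unassigned.
  So each clause equals $C_\rho$ for at most $2^n$ choices of $\rho$, and the refutation has at least $3^n/2^n$ clauses.
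  \qed
\end{proof}

\section{Related Work}

The separation in Theorem~\ref{thm:main} is due to Tentrup~\cite{T17}.
So is the layout of the witness, in which an inner part is refuted by expansion and feeds the long clause of an outer part that is refuted level by level.
Our contribution is the choice of a trivial inner part and the direct analysis of the resulting formula.

The outer part is not new.
The $A$-clauses are those of the equality formulas of Beyersdorff, Blinkhorn, and Hinde~\cite{BBH19}.
With the interleaved prefix (see also Blinkhorn~\cite{B19}) they are a variant of the formula of Janota and Marques-Silva~\cite{JM15} used in~\cite{T17}, and our refutation of this part follows theirs.
The idea that an expansion must contain every response of the universal player goes back to~\cite{JM15} and was made into a general technique by Beyersdorff and Blinkhorn~\cite{BB18}.
Our bound for $\expres$ is an explicit instance of it.

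It is also well known that a prescribed order can make resolution exponentially longer~\cite{G92,J16}, and counting the clauses that remain when a block of variables has been eliminated is an established way to show this.
A recent formulation in terms of interpolants is given by Singh et al.~\cite{SLVG26}.
In the QBF setting, the standard example is the family $\mathrm{CR}_n$ of~\cite{JM15}, which is hard for level-ordered $\qres$ and encodes a principle about the rows and columns of an $n \times n$ matrix.
The $B$-clauses, which are the $A$-clauses without their universal literals, serve the same purpose with linear size and a single expansion path.
B\"ohm and Beyersdorff~\cite{BB26} have recently analysed the core procedure of the clausal abstraction solver CAQE.
Their lower bounds concern a proof system that can be exponentially weaker than $\redres$.

In Theorem~\ref{thm:qres}, the parity clauses and their short expansion refutation come from~\cite{BCJ15}.
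Selecting the first unsatisfied clause mirrors the decision lists extracted there, and flipping an absent variable is the textbook argument that a CNF for parity needs clauses of full width.
We apply that argument to all subcubes and count.

\section{Conclusion}

We have given a self-contained proof that $\redexpres$ is exponentially stronger than the better of $\redres$ and $\expres$.
The witness has $4n+1$ clauses and a combined refutation of linear size, while either component must spend a separate node on every $n$-bit string.
The only fact about resolution used in the two lower bounds is its soundness.

\begin{thebibliography}{99}

\bibitem{BB18}
Beyersdorff, O., Blinkhorn, J.: Genuine lower bounds for QBF expansion.
In: STACS 2018. LIPIcs, vol.~96, pp. 12:1--12:15 (2018)

\bibitem{BBH19}
Beyersdorff, O., Blinkhorn, J., Hinde, L.: Size, cost, and capacity: a semantic technique for hard random QBFs.
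Log. Methods Comput. Sci. 15(1) (2019)

\bibitem{BCJ15}
Beyersdorff, O., Chew, L., Janota, M.: Proof complexity of resolution-based QBF calculi.
In: STACS 2015. LIPIcs, vol.~30, pp. 76--89 (2015)

\bibitem{B19}
Blinkhorn, J.: Quantified Boolean Formulas: Proof Complexity and Models of Solving.
Ph.D. thesis, University of Leeds (2019)

\bibitem{BB26}
B\"ohm, B., Beyersdorff, O.: Towards understanding the complexity of CAQE: a proof-theoretic analysis of its core procedure.
arXiv:2611.19613 (2026). Preliminary version in SAT 2026

\bibitem{G92}
Goerdt, A.: Davis-Putnam resolution versus unrestricted resolution.
Ann. Math. Artif. Intell. 6, 169--184 (1992)

\bibitem{H86}
H{\aa}stad, J.: Almost optimal lower bounds for small depth circuits.
In: STOC 1986, pp. 6--20 (1986)

\bibitem{J16}
Janota, M.: On exponential lower bounds for partially ordered resolution.
J. Satisf. Boolean Model. Comput. 10 (2016)

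\bibitem{JM15}
Janota, M., Marques-Silva, J.: Expansion-based QBF solving versus Q-resolution.
Theor. Comput. Sci. 577, 25--42 (2015)

\bibitem{KKF95}
Kleine B\"uning, H., Karpinski, M., Fl\"ogel, A.: Resolution for quantified Boolean formulas.
Inf. Comput. 117(1), 12--18 (1995)

\bibitem{SLVG26}
Singh, S., Liew, V., Vinyals, M., Ganesh, V.: Proofdoors and efficiency of CDCL solvers.
arXiv:2603.26286 (2026)

\bibitem{T17}
Tentrup, L.: On expansion and resolution in CEGAR based QBF solving.
In: CAV 2017. arXiv:1803.09559

\end{thebibliography}

\end{document}
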